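\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Knots with the same trace from a handle slide]{High-dimensional knots with the same trace from an iterated handle slide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

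\begin{abstract}
For every $n\geq4$, we give a short construction of infinitely many smooth, pairwise non-isotopic $(n-2)$-knots in $S^n$ that share a trace. The knots arise by repeatedly sliding one component of an unlink over the other, and they are distinguished by the length of a word. This reproves a theorem of Bais et al.\ and extends its infinite families from $n\geq5$ to $n=4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq4$. By a \emph{knot} in an $n$-manifold we mean a smooth embedding of $S^{n-2}$. A knot $K$ in $S^n=\partial D^{n+1}$ determines an $(n-1)$-handle attachment to $D^{n+1}$, and the resulting oriented manifold is its \emph{trace} $X(K)$. Bais, Di Prisa, Hartman, Hsueh, Kegel, Merz, Pencovitch, Ray, Santoro, Tru\"ol and Wakelin proved that the trace does not determine the knot. They found pairs of non-isotopic knots with the same trace for all $n\geq4$, and infinite families for all $n\geq5$ \cite[Theorems~A and~B]{BDH}. We give an elementary proof of the following statement, which contains both of those theorems.

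\begin{alphatheorem}\label{thm:main}
For every $n\geq4$ there are knots $K^i_j$ in $S^n$, indexed by integers $i,j\geq1$, and pairwise non-diffeomorphic $(n+1)$-manifolds $X_i$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X(K^i_j)$ is orientation-preservingly diffeomorphic to $X_i$ for all $i,j$;
\item if $j\neq k$, then no diffeomorphism of $S^n$ takes the image of $K^i_j$ to that of $K^i_k$.
\end{enumerate}
Thus each $X_i$ is the trace of infinitely many knots that are pairwise non-isotopic, whatever their orientations and parametrisations.
\end{alphatheorem}

For $n=4$, the results of \cite{BDH} give finite families of any size in the smooth category, and infinite families in the topological category. We have not found smooth infinite families of $2$-knots with a common trace stated in the literature.

\subsection{Sliding an unlink}

Place a two-component unlink $B\cup G$ of $(n-2)$-spheres in the complement of a circle $R\subset S^n$. The circle spells a word $r(x,y)$ in the meridians $x$ of $B$ and $y$ of $G$. Regard $R$ as a dotted circle, that is, as an $(n-2)$-handle, and attach $(n-1)$-handles along $B$ and $G$. If $R$ links $G$ once algebraically, then their handles cancel. What remains is the trace of a knot with group $\langle x,y\mid r\rangle$ and meridian $x$.

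Sliding $G$ over $B$ gives another unlink, whose word is $r(xy,y)$. If $R$ links $B$ zero times, the slide preserves both linking numbers, so we may slide as often as we like before cancelling. This gives knots with a common trace and with meridians $xy^{-j}$. When $r$ presents a suitable torus knot group, we recover $j$ from the length of the meridian modulo the centre.

\subsection{Relation to earlier work}

There are two proofs in \cite{BDH}. The first yields pairs of knots. It tubes spheres together around a ribbon knot, reads the knot group from a Kirby diagram, and counts representations to $A_5$ by computer. The second yields the infinite families. It starts from Plotnick's knots \cite{Plo}, built from Brieskorn spheres that bound contractible $4$-manifolds, and passes from surgeries to traces by means of Gluck twists and the $h$-cobordism theorem. The argument below needs none of these ingredients and is the same in every dimension.

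Several of its ideas are borrowed. Handle decompositions with one $(n-2)$-handle and two $(n-1)$-handles, their description by a circle $R$, and the use of the meridian as an invariant all appear in \cite[Sections~3 and~4]{BDH}. That construction in turn generalises the RBG links of \cite{Pic,MP}. The meridians $xy^{-j}$ come from Suciu \cite{Suc}, who used them in the trefoil group to build infinitely many ribbon discs with the same exterior; see Remark~\ref{rem:suciu}. The automorphisms of the groups we use were determined by Schreier \cite{Sch}, and we prove the one property of them that we need. Our contribution is to keep $B\cup G$ unlinked and to use the linking numbers $(0,\pm1)$. The trace diffeomorphisms are then just handle slides.

\subsection{Structure}

Section~\ref{sec:background} lists the textbook facts on which the proof rests. We construct the knots in Section~\ref{sec:construction} and tell them apart in Section~\ref{sec:distinguishing}. Section~\ref{sec:question} poses a question.

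\subsection{Conventions}

We work in the smooth category and fix $n\geq4$. Between $(n+1)$-manifolds, $\cong$ stands for an orientation-preserving diffeomorphism. A knot and its image are denoted by the same letter. We write $F$ for the free group on $x,y$.

\section{Background on circles, handles and free products}\label{sec:background}

\subsection{Circles and meridians}\label{sec:circles}

Let $M$ be a connected $n$-manifold without boundary. Since $n\geq4$, general position and isotopy extension \cite[Chapters~3 and~8]{Hir} give the first two facts below. The third is van Kampen's theorem.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Homotopic embedded circles in $M$ are related by a compactly supported ambient isotopy.
\item\label{C2} Deleting an embedded circle from $M$ does not change $\pi_1$.
\item\label{C3} If $\Sigma\subset M$ is an $(n-2)$-sphere with trivial normal bundle, then $\pi_1(M)$ is obtained from $\pi_1(M\setminus\Sigma)$ by killing a meridian of $\Sigma$.
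\end{enumerate}
The \emph{group} of a knot $K$ in $S^n$ is $\pi_1(S^n\setminus K)$. Its meridian is an element of this group, well defined up to conjugation and inversion.

\subsection{Handles}\label{sec:handles}

Let $Y$ be an $(n+1)$-manifold and $J$ a knot in $\partial Y$ with trivial normal bundle. As $\pi_{n-2}(\mathrm{SO}(2))=0$, the framing of $J$ is unique, and we write $Y\cup h(J)$ for the result of attaching an $(n-1)$-handle along $J$. We use the following facts; see \cite[Sections~4.1 and~4.2]{GS}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} An isotopy of $J$ in $\partial Y$ preserves the oriented diffeomorphism type of $Y\cup h(J)$.
\item\label{H2} An $(n-1)$-handle cancels an $(n-2)$-handle if the attaching sphere of the former meets the belt sphere of the latter once, transversely. This holds for any parametrisation of the attaching sphere.
\item\label{H3} The complement of the belt circle of $h(J)$ in $\partial(Y\cup h(J))$ is identified with $\partial Y\setminus J$, by the identity away from the handle.
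\end{enumerate}

\subsection{Free products}\label{sec:free}

Let $q\geq3$ be odd and let $\Gamma=\langle a,b\mid a^2,b^q\rangle=\Z/2*\Z/q$. The normal form for free products \cite[Section~IV.1]{LS} has the following consequences. The centre of $\Gamma$ is trivial. Elements of finite order are conjugate into $\langle a\rangle$ or $\langle b\rangle$. An element $g$ of infinite order is conjugate to a word
\begin{equation}\label{eq:normal}
ab^{e_1}ab^{e_2}\cdots ab^{e_\ell},\qquad \ell\geq1,\quad e_1,\dots,e_\ell\not\equiv0\pmod q,
\end{equation}
which is unique up to cyclic permutation. We call $\ell(g)=\ell$ the \emph{length} of $g$. It is unchanged by conjugation and inversion.

\section{Constructing knots with a common trace}\label{sec:construction}

\subsection{Unlinks and words}

View $S^n$ as the unit sphere in $\R^{n-1}\times\R^2$, and let $R=\{0\}\times S^1$. Put
\[
V=S^{n-2}\times D^3,\qquad \Sigma=S^{n-2}\times\{\infty\}\subset S^{n-2}\times(\R^2\cup\{\infty\})=\partial V.
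\]
The manifold $V$ is a ball with one $(n-2)$-handle, whose belt sphere is $\{\mathrm{pt}\}\times S^2$. We use the diffeomorphism $(v,w)\mapsto(v/|v|,w/|v|)$ to identify
\[
S^n\setminus R=S^{n-2}\times\R^2=\partial V\setminus\Sigma.
\]
Under this identification, the boundary of a small normal disc to $R$ is a sphere $S^{n-2}\times\{z\}$, and a small meridian of $\Sigma$ is a parallel copy of $R$.

\begin{definition}
A \emph{diagram} $\mathcal D$ consists of knots $B$ and $G$ in $S^n\setminus R$, together with disjoint cooriented $(n-1)$-balls $\Delta_B,\Delta_G\subset S^n$ that are transverse to $R$ and have boundaries $B$ and $G$. Regarding $B$ and $G$ as knots in $\partial V$, we set
\[
W(\mathcal D)=V\cup h(B)\cup h(G).
\]
The \emph{word} of $\mathcal D$ is obtained by travelling once around $R$ and recording $x^{\pm1}$ at each crossing of $\Delta_B$ and $y^{\pm1}$ at each crossing of $\Delta_G$, according to the sign of the crossing. We consider it as an element of $F$ up to conjugacy.
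\end{definition}

Since $B\cup G$ is an unlink in $S^n$, we have $\pi_1(S^n\setminus(B\cup G))=F$, where $x$ and $y$ are meridians of $B$ and $G$. The word of $\mathcal D$ is the class of $R$ in this group.

Every $r\in F$ is the word of some diagram. Indeed, take two disjoint balls and an embedded circle that spells $r$. By \ref{C1}, an ambient isotopy of $S^n$ moves this circle to $R$, and we let it carry the balls along.

\subsection{Cancelling and sliding}

\begin{lemma}\label{lem:cancel}
Suppose that $y$ has exponent sum $\pm1$ in the word $r$ of $\mathcal D$. Then $W(\mathcal D)\cong X(K)$ for a knot $K$ in $S^n$ with group $\langle x,y\mid r\rangle$ and meridian $x$.
\end{lemma}

\begin{proof}
We first show that $V\cup h(G)$ is a ball; the knot $B$ plays no part in this step. By hypothesis, $R$ generates $\pi_1(S^n\setminus G)=\Z$. So it is homotopic in $S^n\setminus G$ to a small meridian of $G$, which crosses $\Delta_G$ exactly once. By \ref{C1}, there is a diffeomorphism $f$ of $S^n$, equal to the identity near $G$, that takes this meridian to $R$. The ball $f(\Delta_G)$ has boundary $G$ and meets $R$ transversely in one point.

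Shrink $G$ towards that point inside $f(\Delta_G)$, and then straighten the small disc it bounds to a normal disc of $R$. This isotopes $G$, within $S^n\setminus R\subset\partial V$, onto a sphere $S^{n-2}\times\{z\}$. By \ref{H1} and \ref{H2}, there is a diffeomorphism $V\cup h(G)\cong D^{n+1}$. Let $K$ be the image of $B$ under it. Then $W(\mathcal D)\cong X(K)$.

To find the group of $K$, use \ref{H3} to form the inclusions
\begin{align*}
S^n\setminus K=\partial(V\cup h(G))\setminus B\ &\supset\ \partial V\setminus(B\cup G)\\
&\supset\ S^n\setminus(R\cup B\cup G)\ \subset\ S^n\setminus(B\cup G).
\end{align*}
The first and third inclusions each omit a circle, so they are isomorphisms on $\pi_1$ by \ref{C2}. The second omits $\Sigma$, whose meridian is parallel to $R$ and hence represents $r^{\pm1}$. By \ref{C3}, the group of $K$ is $\langle x,y\mid r\rangle$. The meridian of $K$ is that of $B$, namely $x$.
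\end{proof}

\begin{lemma}\label{lem:slide}
If $\mathcal D$ has word $r(x,y)$, then there is a diagram $\mathcal D'$ with word $r(xy,y)$ such that $W(\mathcal D')\cong W(\mathcal D)$.
\end{lemma}

\begin{proof}
Thicken $\Delta_B=\Delta_B\times\{0\}$ on its positive side to a thin slab $\Delta_B\times[0,1]$ that misses $\Delta_G$ and meets $R$ in arcs $\{p\}\times[0,1]$. The complement of the slab, $\Delta_G$ and $R$ is connected, so we can run an arc through it from $G$ to $B\times\{1\}$. Join $\Delta_G$ to $\Delta_B\times\{1\}$ by a thin band $D^1\times D^{n-2}$ along this arc, chosen so that the coorientations match. The result is a cooriented ball $\Delta_{G'}$ disjoint from $\Delta_B$. Let $G'$ be its boundary.

The sphere $G'$ is obtained by sliding $G$ over $h(B)$. Explicitly, the push-off $B\times\{1\}$ bounds a disc in $\partial(V\cup h(B))$ parallel to the core of $h(B)$, because the framing of $B$ is unique. Pushing $G$ along the band and across this disc isotopes it onto $G'$. Parametrise $G'$ by this isotopy, and let $\mathcal D'$ be the diagram formed by $\Delta_B$ and $\Delta_{G'}$. Then $W(\mathcal D')\cong W(\mathcal D)$ by \ref{H1}.

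The band misses $R$, so the only new crossings are those with $\Delta_B\times\{1\}$. They turn each $x$ into $xy$ and each $x^{-1}$ into $y^{-1}x^{-1}$.
\end{proof}

\begin{proposition}\label{prop:family}
Let $r\in F$ have exponent sum $0$ in $x$ and $\pm1$ in $y$. Then there are a manifold $X$ and knots $K_j$ in $S^n$, for $j\geq1$, such that $X(K_j)\cong X$ and $K_j$ has group $\langle x,y\mid r\rangle$ and meridian $xy^{-j}$.
\end{proposition}

\begin{proof}
Let $X=W(\mathcal D)$ for a diagram $\mathcal D$ with word $r$. Applying Lemma~\ref{lem:slide} $j$ times gives a diagram for $X$ with word $r(xy^j,y)$, in which $y$ still has exponent sum $\pm1$. By Lemma~\ref{lem:cancel}, $X\cong X(K_j)$ for a knot $K_j$ with group $\langle x,y\mid r(xy^j,y)\rangle$ and meridian $x$. The automorphism $x\mapsto xy^{-j}$, $y\mapsto y$ of $F$ identifies this group with $\langle x,y\mid r\rangle$.
\end{proof}

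\section{Distinguishing the knots by their meridians}\label{sec:distinguishing}

\subsection{Length is an invariant}

Let $\Gamma$ be as in Section~\ref{sec:free}.

\begin{lemma}\label{lem:length}
If $\varphi$ is an automorphism of $\Gamma$ and $g\in\Gamma$ has infinite order, then $\ell(\varphi(g))=\ell(g)$.
\end{lemma}

\begin{proof}
Since $q$ is odd, $\varphi(a)$ is conjugate to $a$, and $\varphi(b)$ is conjugate to a generator $b^s$ of $\langle b\rangle$. Inner automorphisms preserve length, so we may assume that $\varphi(b)=b^s$. Write $\varphi(a)$ as a reduced word $uau^{-1}$. After a further conjugation by a power of $b$, this word begins and ends with $a$. Substituting $\varphi(a)$ and $b^s$ into \eqref{eq:normal} then causes no cancellation, and gives a word of the same form with at least as many letters $a$. Hence $\ell(\varphi(g))\geq\ell(g)$. The same argument for $\varphi^{-1}$ gives equality.
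\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $i\geq1$ and define elements of $F$ by
\[
b=x^2y,\qquad a=xb^i,\qquad r_i=a^2b^{-(2i+1)}.
\]
Their exponent sums in $(x,y)$ are $(2,1)$, $(2i+1,i)$ and $(0,-1)$, respectively. Applied to $r_i$, Proposition~\ref{prop:family} provides a manifold $X_i$ and knots $K^i_j$ that satisfy (i).

Since $x=ab^{-i}$ and $y=x^{-2}b$, the elements $a,b$ form a basis of $F$. The group of $K^i_j$ is therefore
\[
H_i=\langle a,b\mid a^2=b^{2i+1}\rangle.
\]
The element $a^2$ is central, and the quotient $\Gamma_i=H_i/\langle a^2\rangle=\Z/2*\Z/(2i+1)$ has trivial centre. So $\Gamma_i$ is the quotient of $H_i$ by its centre, and automorphisms of $H_i$ descend to $\Gamma_i$. The meridian of $K^i_j$ is
\[
\mu_j=xy^{-j}=x(b^{-1}x^2)^j=(xb^{-1}x)^jx=\bigl(ab^{-i-1}ab^{-i}\bigr)^j\,ab^{-i}.
\]
Neither $i$ nor $i+1$ is divisible by $2i+1$, so the image of $\mu_j$ in $\Gamma_i$ has length $2j+1$.

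A diffeomorphism of $S^n$ taking $K^i_j$ onto $K^i_k$ induces an automorphism of $H_i$ that sends $\mu_j$ to a conjugate of $\mu_k^{\pm1}$. Lemma~\ref{lem:length} then gives $2j+1=2k+1$. This proves (ii).

Finally, $\pi_1(\partial X_i)$ is isomorphic to $H_i$ by \ref{H3} and \ref{C2}. Thus $X_i$ determines $\Gamma_i$, whose abelianisation has order $4i+2$. Hence the $X_i$ are pairwise non-diffeomorphic.\qed

\begin{remark}\label{rem:suciu}
For $i=1$, set $\sigma=x$ and $\tau=xy$. Then $H_1=\langle\sigma,\tau\mid\sigma\tau\sigma=\tau\sigma\tau\rangle$ and $\mu_j=\sigma(\tau^{-1}\sigma)^j$. These are the group and the meridian of Suciu's ribbon knot $R_{j+1}$ \cite{Suc}; compare \cite[Section~3]{Yas}. Other ways to distinguish Suciu's knots, through double branched covers and quandles, can be found in \cite{KS,Yas,ST}. The proof above does not rely on any of these results.
\end{remark}

\section{A further question}\label{sec:question}

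Proposition~\ref{prop:family} applies to many other words, but the meridians it produces need not be distinct. For $r=y$, for instance, they all coincide.

\begin{question}
For which words $r$ with exponent sums $(0,\pm1)$ do the elements $xy^{-j}$ lie in infinitely many orbits under the automorphisms of $\langle x,y\mid r\rangle$?
\end{question}

Each such word gives a manifold that is the trace of infinitely many knots.

\end{document}
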